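# Necessary and Sufficient Conditions for High-Dimensional Posterior Consistency under General Priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which priors give a consistent posterior under the sup norm in linear regression with unknown variance, when the number of regressors $p<n$ may be proportional to $n$. For any fixed well-conditioned design and any prior meeting a mild mass condition, consistency at all bounded parameters is equivalent to flatness of the Kullback–Leibler redundancy in $p$ explicit directions. For global–local priors, such as the horseshoe and the Bayesian lasso, it is equivalent to two conditions: the tails are heavier than Gaussian, and the columns of $n(X^TX)^{-1}$ have $\ell_1$ norm $o(\sqrt n)$. Every proper prior that ignores the design, and does not essentially exclude a bounded signal-to-noise ratio, is inconsistent for almost every Gaussian design. A finite-sample inequality, valid for all priors that ignore one covariate, shows that shrinkage costs an error of order $p/n$ in its coefficient. Finally, a design-dependent perturbation restores consistency at the minimax rate, and for mixtures of $g$-priors it preserves the James–Stein risk.

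## 1 Introduction

Shrinkage is the main reason for using an informative prior in a large regression. The $g$-prior of Zellner (1986), its mixtures (Liang et al., 2008), the Bayesian lasso (Park and Casella, 2008) and the horseshoe (Carvalho et al., 2010) all let the data decide how far to pull the coefficients toward zero. When $p/n\to\alpha\in(0,1)$, this can reduce the total squared error by a constant factor.

Users also read individual coefficients off the posterior, so one would like it to concentrate near the true value of all of them. This is posterior consistency under the sup norm, and the flat prior has it for every $\alpha<1$. Sparks, Khare and Ghosh (2015) characterized it for several $g$-prior models. They discovered that for $\alpha>0$ the empirical Bayes and hyper-$g$ posteriors are inconsistent at certain parameters of bounded Euclidean norm, and they asked whether Gaussian tails are responsible. Armagan et al. (2013) had earlier called for a theory that could rule out classes of priors. Here we give a necessary and sufficient condition for general priors and use it to address both questions.

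Most of the literature gives sufficient conditions in regimes where the posterior contracts in the Euclidean norm. These require either $p=o(n)$ (Ghosal, 1999; Armagan et al., 2013) or sparsity (Castillo et al., 2015; Song and Liang, 2017). For dense coefficients and $\alpha>0$ no such contraction is possible. Bontemps (2011) allows $p$ proportional to $n$, with known variance and priors that wash out. Sáenz and Sur (2026) find the limiting posterior marginals for strongly log-concave product priors and isotropic Gaussian designs, with a signal that does not depend on the design. Our characterizations concern fixed designs and all bounded signals, and they need neither log-concavity nor independence.

The closest negative results concern particular procedures. Hahn et al. (2018) showed that shrinking the coefficients of controls biases a treatment effect. Linero (2021) computed the limiting bias for ridge priors when $p$ is proportional to $n$, and DiTraglia and Liu (2025) found a ridge bias of order $p/n$. Tripuraneni and Mackey (2020) bound the directional bias of ridge and lasso from below. Robins and Ritov (1997) and Ritov et al. (2014) show that ignoring the design defeats Bayesian inference in certain nonparametric models, in which the nuisance parameter is too rough to be fitted. Our impossibility results hold for arbitrary priors in the ordinary linear model, where least squares is consistent.

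We borrow two ideas. Shifting a prior in a least favourable direction (Stein, 1956) is a standard step in semiparametric Bernstein–von Mises theorems (Castillo, 2012; Bickel and Kleijn, 2012; Castillo and Rousseau, 2015). Our shifts have constant rather than local size. Adapting a prior to such directions, for a few chosen coefficients, is due to Hahn et al. (2018), Yang (2019) and Castillo et al. (2024).

Section 2 gives the general condition, and Section 3 resolves it for global–local priors. Section 4 treats priors that do not depend on the design, and Section 5 gives the remedy. Each of these sections closes with a discussion. Section 6 summarizes, and the Appendix contains the proofs.

## 2 General Priors

Let $Y=X\beta+e$ with $\beta\in\mathbb R^p$, and write $\theta=(\beta,\sigma)$. Dependence on $n$ is mostly suppressed, and $\|\cdot\|$ is the Euclidean norm. Let $\hat\beta$ be the least squares estimator and $S(y)$ the residual sum of squares. Put
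$$\Theta_R=\{\theta:\|\beta\|\le R,\ 1/R\le\sigma\le R\},\qquad \mathcal Y_R=\{y:\|y\|^2\le Rn,\ S(y)\ge n/R\}.$$
The prior $\Pi$ is a measure on $\theta$ that may depend on $n$ and $X$. We assume:

- **(A1)** $e\sim N(0,\sigma^2I_n)$, $p<n$ and $p/n\to\alpha\in[0,1)$.
- **(A2)** The eigenvalues of $V=n(X^TX)^{-1}$ lie in $[1/\Lambda,\Lambda]$ for a constant $\Lambda$.
- **(A3)** There are constants $R_0$, $C_0$ and $\kappa\in[0,1)$ such that, after $\Pi$ is multiplied by a suitable number,
$$\Pi(\Theta_{R_0})\ge e^{-C_0n},\qquad \int\omega\,d\Pi\le1,\qquad\text{where }\ \omega(\theta)=(1+\|\beta\|+\sigma)^{-\kappa n}\min(1,\sigma)^n.$$

The first two assumptions are those of Sparks et al. (2015). The third admits improper priors such as $d\beta\,d\sigma/\sigma$, for which one takes $\alpha<\kappa<1$. Since $\omega\le1$, it also follows from

- **(M)** $\Pi$ is a probability measure and $\Pi(\Theta_{R_0})\ge e^{-C_0n}$ for some constants $R_0,C_0$.

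Condition (M) says that the prior does not give superexponentially small probability to a bounded signal-to-noise ratio.

**Definition.** A sequence $\theta_0=\theta_{0n}$ is *bounded* if it stays in some $\Theta_R$. The posterior is *consistent* at $\theta_0$ if $\Pi(\|\beta-\beta_0\|_\infty>\epsilon\mid Y)\to0$ almost surely for every $\epsilon>0$. It is *exponentially consistent* if for every $\epsilon>0$ there is $c>0$ such that this posterior probability has expectation at most $e^{-cn}$ for large $n$.

Let $\varphi_\theta$ be the density of $Y$ and let $m(y)=\int\varphi_\theta(y)\,d\Pi(\theta)$. Define
$$\ell(\theta)=E_\theta\log m(Y),\qquad K(\theta)=E_\theta\log\frac{\varphi_\theta(Y)}{m(Y)}=-\frac n2\log(2\pi e\sigma^2)-\ell(\theta).$$
For a proper prior, $K(\theta)$ is the redundancy, that is, the Kullback–Leibler divergence from the sampling distribution to the marginal one. Let $v_j$ be the $j$th column of $V$. It is the least favourable direction for estimating $\beta_j$.

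Two lemmas localize the posterior and show that $\log m(Y)$ is nearly deterministic. Both assume (A1)–(A3).

**Lemma 1.** *For each $R$ there is $C$ such that $m(y)\ge e^{-Cn}$ and $\varphi_\theta(y)\le e^{Cn}\omega(\theta)$ for all $y\in\mathcal Y_R$ and all $\theta$. For each $R$ and $B$ there is $R'$ such that $\varphi_\theta(y)\le e^{-Bn}\omega(\theta)$ for $y\in\mathcal Y_R$ and $\theta\notin\Theta_{R'}$. In particular, $R'$ can be chosen so that $\Pi(\Theta_{R'}^c\mid y)\le e^{-n}$ on $\mathcal Y_R$.*

**Lemma 2.** *For each $R$ and $\epsilon>0$ there is $c>0$ such that, for large $n$,*
$$\sup_{\theta\in\Theta_R}P_\theta\big(|\log m(Y)-\ell(\theta)|>\epsilon n\big)\le e^{-cn}.$$

We can now state the general condition.

**Theorem 1.** *Assume (A1)–(A3).*

*(a) The posterior is exponentially consistent at a bounded sequence $\theta_0$ if and only if*
$$\lim_{t\downarrow0}\ \limsup_{n\to\infty}\ \frac{\Delta_n(t)}{nt}=0,\qquad\text{where }\ \Delta_n(t)=\max_{j,\pm}\big[K(\theta_0)-K(\beta_0\pm tv_j,\sigma_0)\big]_+ .$$

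*(b) The following are equivalent.*

1. *For all $R$ and $\epsilon>0$, $\ \liminf_n\inf_{\theta_0\in\Theta_R}\min_jE_{\theta_0}\Pi(|\beta_j-\beta_{0j}|\le\epsilon\mid Y)>0$.*
2. *The posterior is consistent at every bounded sequence.*
3. *The posterior is exponentially consistent at every bounded sequence.*
4. *For every $R$,*
$$\sup_{\theta\in\Theta_R}\ \max_j\ \sup_{|t|\le1}\big|K(\beta+tv_j,\sigma)-K(\beta,\sigma)\big|=o(n).\tag{1}$$

When these conditions hold, we say that the prior is *consistent on bounded sets*.

### 2.1 Interpretations and Implications

The classical route to consistency (Schwartz, 1965) uses prior mass to make $K$ of order $o(n)$. When $\alpha>0$, the redundancy is typically of order $n$, and that route is closed. Theorem 1 shows that what matters is the variation of $K$ along the least favourable lines. Its size is irrelevant.

Part (b) is also a zero–one law. Either the posterior concentrates exponentially fast at every bounded sequence, or there is a bounded sequence at which, along a subsequence, the posterior probability of a fixed neighbourhood of one true coefficient tends to zero. Whenever a prior is shown below not to be consistent on bounded sets, the failure is of this strong kind.

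## 3 Global–Local Priors

Let $\beta_j=\sigma^k\tau\xi_j$, where $k\in\{0,1\}$ and $\sigma,\tau,\xi_1,\dots,\xi_p$ are independent. The prior on $\sigma$ is fixed and proper, the $\xi_j$ have a fixed density $f$, and the law of $\tau>0$ may depend on $n$. With $U=\sqrt n\,\tau$, we assume:

- **(G1)** $f$ is symmetric and nonincreasing on $(0,\infty)$, and $xf(x)$ is nonincreasing on some $[x_*,\infty)$.
- **(G2)** $P(U\le u_1)\ge e^{-Cn}$ for some constants $u_1,C$. For every sufficiently small $c>0$, $P(U\le c)\le e^{o(n)}P(c\le U\le2c)$.

The normal, Laplace, Student and horseshoe densities satisfy (G1). Condition (G2) holds if $\tau$ is half-Cauchy, if $\tau^2$ is gamma or inverse gamma, or if $\tau$ is a constant multiple of $n^{-1/2}$. All these priors satisfy (M), as one sees by restricting to $U\le u_1$ and $\max_j|\xi_j|\le1$.

The necessary conditions come from the next lemma. Its constants do not depend on the length $T$ of the segment.

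**Lemma 3.** *Assume (A1), (A2), (M) and (1). There are $R_1$ and $C_1$, depending only on $\alpha,\Lambda,R_0,C_0$, such that for every $T$ and all large $n$,*
$$\Pi(\|\beta-tv_j\|\le R_1)\ge e^{-C_1n}\qquad\text{for all } j \text{ and all } |t|\le T.$$

**Theorem 2.** *Assume (A1) and (A2), with $\alpha>0$. A global–local prior satisfying (G1) and (G2) is consistent on bounded sets if and only if both*
$$\textbf{(D)}\quad\max_j\|v_j\|_1=o(\sqrt n)\qquad\text{and}\qquad\textbf{(T)}\quad\lim_{x\to\infty}\frac{\log f(x)}{x^2}=0.$$
*Moreover, (D) is necessary for every prior satisfying (M) under which, given some latent variable, the $\beta_j$ are independent with symmetric unimodal laws. These laws may have atoms at zero and may depend on $X$.*

### 3.1 Interpretations and Implications

Theorem 2 answers the question of Sparks et al. (2015) about tails. For a design satisfying (D), such as an orthogonal one, Gaussian tails are exactly the obstruction: the ridge prior fails, while the Bayesian lasso and the horseshoe succeed. For any other design, no choice of tails helps. The last assertion extends this failure to spike-and-slab priors and to normal scale mixtures with arbitrarily dependent scales.

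Under (A2) one always has $\|v_j\|_1\le\Lambda\sqrt p$, and weak correlations suffice to attain this order. For example, let $e_1$ be the first unit vector, $a=(0,1,\dots,1)^T/\sqrt{p-1}$ and $V=I+(e_1a^T+ae_1^T)/2$. All correlations between covariates are then $O(p^{-1/2})$, yet (D) fails.

## 4 Priors That Do Not Depend on the Design

We now drop all assumptions on the shape of the prior. Write $X=(x,W)$ and $\beta=(s,\gamma)$, where $x$ is the first column and $W$ has $q=p-1$ columns. The prior may depend on $W$ but not on $x$.

**Theorem 3.** *Assume (A1) with $\alpha>0$. Let the rows of $X$ be independent $N(0,\Sigma_n)$, where the eigenvalues of $\Sigma_n$ stay in a compact subset of $(0,\infty)$. Let $\Pi$ satisfy (M) with nonrandom constants, and suppose that it does not depend on $x$. Then for almost every sequence of designs, $\Pi$ is not consistent on bounded sets.*

The next result needs neither (M), (A2) nor (A3), and it is not asymptotic. Let $W$ be any $n\times q$ matrix of rank $q<n$, and let $P$ project onto its column space. Let $\Pi$ be any prior on $(s,\gamma,\sigma)$, proper or not, whose marginal likelihoods are finite and positive. For a set $\mathcal N$ of parameters and $\eta>0$, put
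$$\delta(x)=\sup_{\theta_0\in\mathcal N}E_{\theta_0}\Pi(|s-s_0|>\eta\mid x,Y).$$

**Theorem 4.** *Let $\|x\|^2,\|x'\|^2\le2n$, and let $\mu$ lie in the column space of $W$. Let $0<g\le1$ and $8000\,\eta^2n\le g(n-q)$, and take*
$$\mathcal N=\{|s|\le4\eta,\ \ \|W\gamma-\mu\|\le6\eta\sqrt n+2\sqrt{gq},\ \ 1\le\sigma^2\le1+g\}.$$
*If $Y=\mu+\sqrt g\,P\zeta+e$, where $\zeta$ and $e$ are independent $N(0,I_n)$ vectors, then*
$$E\,\Pi\Big(\big|\langle P(x-x'),\,Y-sx-W\gamma\rangle\big|>3000\,\eta n\ \Big|\ x,Y\Big)\le6\delta(x)+4\delta(x')+r,$$
*where $r=10e^{-q/2}+4e^{-\eta^2n/4}+2e^{-(n-q)/16}$.*

Thus a prior that is accurate for two versions of one covariate must nearly satisfy the least squares normal equation for their projected difference. To express this in terms of shrinkage, let $x,x',x''$ be independent, with i.i.d. entries from a fixed law with mean zero, variance one and finite fourth moment. Take $\mu=P(x'-x'')$ and $Y=\mu+P\zeta+e$, so that the true signal is independent of $x$. Define
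$$\rho(\beta)=\langle\mu,\,Y-X\beta\rangle/\|\mu\|^2 .$$
This is the fraction of $\mu$ that the fit leaves in the residual. It is the analogue of the factor $1/(g+1)$ of a $g$-prior.

**Corollary 1.** *Suppose that $\limsup q/n<1$, $\eta_n\to0$, $\sqrt n\,\eta_n\to\infty$ and $\eta_n\le\sqrt{q/n}$. Suppose that $\delta(x)\to0$ in probability for $\eta=\eta_n$ and $\mathcal N=\{|s|\le1,\ \|W\gamma\|\le10\sqrt q,\ 1\le\sigma^2\le2\}$. Then*
$$\Pi\big(|\rho(\beta)|>4000\,\eta_n\,n/q\ \big|\ x,Y\big)\to0\quad\text{in probability.}$$

### 4.1 Interpretations and Implications

Theorem 3 places the phenomenon found by Sparks et al. (2015) well beyond $g$-priors. A proper prior chosen without looking at the design can be consistent only if it is all but certain that the signal-to-noise ratio is large or the variance is extreme. Together with Theorem 2, it also shows that Gaussian designs violate (D) almost surely. As in any fixed-design statement, the parameter at which consistency fails may depend on the design.

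Corollary 1 covers binary covariates and improper priors. It says that shrinking by a fixed fraction forces a worst-case error of order at least $q/n$ in one coefficient. Such shrinkage is therefore compatible with consistency only if $q=o(n)$, and with the rate $n^{-1/2}$ only if $q=O(\sqrt n)$.

The order $q/n$ is attained. Take $s$ flat, $\sigma=1$ and $W\gamma\sim N(0,P)$. The posterior of $s$ is normal with precision $x^T(I-P/2)x$, and its mean differs from $s_0$ by
$$\frac{\langle Px,W\gamma_0\rangle/2+x^T(I-P/2)e}{x^T(I-P/2)x}=O_P\big(q/n+n^{-1/2}\big),$$
uniformly on $\mathcal N$. Given $s$, the vector $P(Y-X\beta)$ has posterior law $N(P(Y-sx)/2,\,P/2)$, so $\rho\to1/2$.

## 5 Design-Adjusted Priors

Condition (1) suggests a remedy. Given a prior $\Pi$, let $\Pi^*$ be the law of
$$(\beta+V\xi/\sqrt n,\ \sigma),\qquad(\beta,\sigma)\sim\Pi,$$
where the $\xi_j$ are independent of each other and of $(\beta,\sigma)$, with density $(L/2)e^{-L|x|}$. Here $L=L_n\to\infty$ and $L\le\sqrt{\log p}$. Let $K^*$ be the redundancy of $\Pi^*$.

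**Theorem 5.** *Assume (A1), (A2) and (M), with $\alpha>0$. The following hold uniformly over $\theta_0\in\Theta_R$, for each $R$.*

*(a) $K^*(\theta_0)\le K(\theta_0)+o(n)$.*

*(b) For a constant $C=C(R)$, $\ E_{\theta_0}\Pi^*\big(\|\beta-\beta_0\|_\infty>C\sqrt{\log p/n}\mid Y\big)\to0$.*

*(c) Suppose that under $\Pi$ we have $\beta\mid g,\sigma\sim N(0,g\sigma^2(X^TX)^{-1})$, where $(g,\sigma)$ has a fixed proper prior with full support in $(0,\infty)^2$. Then the posterior mean $\bar\beta$ under $\Pi^*$ satisfies*
$$\|X(\bar\beta-\beta_0)\|^2\le\frac{p\sigma_0^2\,\|X\beta_0\|^2}{p\sigma_0^2+\|X\beta_0\|^2}+o_P(n).$$

### 5.1 Interpretations and Implications

The rate in (b) is the minimax rate for the sup norm. The bound in (c) is the asymptotic loss of the James–Stein estimator, and it is below the least squares value $p\sigma_0^2$ by a constant factor. The adjusted hyper-$g$-prior therefore shrinks as effectively as the original, and it is consistent at the bounded sequences where the original fails. In this sense it is a Bayesian counterpart of the limited translation rules of Efron and Morris (1972). Since $\Pi^*$ satisfies (M), the theorem also shows that the hypothesis in Theorem 3 that the prior ignores $x$ cannot be removed.

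## 6 Summary

For general priors, sup-norm consistency on bounded sets is equivalent to flatness of the redundancy along the least favourable lines. For global–local priors with $\alpha>0$, this reduces to one condition on the tails and one on the design. A prior that ignores the design cannot both shrink and be consistent when $p$ is proportional to $n$, whereas a design-adjusted prior can do both. We have not treated unbounded parameter sequences or $p\ge n$. At a single sequence, our characterization is of exponential consistency only.

## Appendix: Proofs

The constants $c,C>0$ do not depend on $n$, $j$ or the point of $\Theta_R$ under consideration. Put $u_j=Xv_j$. We use the following facts throughout.

First, let $\theta_0\in\Theta_R$ and $\epsilon>0$. By normal and chi-square tail bounds, outside an event of probability $e^{-cn}$ we have $\|\hat\beta-\beta_0\|_\infty\le\epsilon$ and $Y\in\mathcal Y_{R^*}$, where $R^*$ does not depend on $\epsilon$. The vector $Y+tu_j$ has the same residual sum of squares as $Y$, and its law is that of the model at $(\beta_0+tv_j,\sigma_0)$.

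Second, if $\|y\|^2,\|y'\|^2\le Rn$ and $(\beta,\sigma),(\beta',\sigma)\in\Theta_R$, then
$$|\log\varphi_{\beta,\sigma}(y)-\log\varphi_{\beta',\sigma}(y')|\le C\big(\sqrt n\|y-y'\|+n\|\beta-\beta'\|\big).\tag{2}$$

Third, $\langle u_j,X\beta-y\rangle=n(\beta_j-\hat\beta_j)$ and $\|u_j\|^2=nV_{jj}$. Hence
$$\frac{m(y+tu_j)}{m(y)}=\int\exp\Big\{\frac n{\sigma^2}\Big[t(\beta_j-\hat\beta_j)-\frac{t^2V_{jj}}2\Big]\Big\}\,d\Pi(\theta\mid y).\tag{3}$$

**Proof of Lemma 1.** Let $r=1+\|\beta\|$, $x=r/\sigma$ and $E=\|y-X\beta\|$. By (A2), $\sqrt n\,r\le\sqrt n+\sqrt\Lambda(\|y\|+E)$. Since $\sqrt S\le\min(E,\|y\|)$, this gives $\sqrt n\,r\le(\sqrt n+2\sqrt\Lambda\|y\|)E/\sqrt S$. Therefore
$$E^2/2\ge c_y\,nr^2,\qquad\text{where }\ c_y=\frac{S(y)}{10\Lambda(n+\|y\|^2)}\le\frac1{10}.$$
Using $1/\sigma=(1+x)/(r+\sigma)$ and $\max(1,1/\sigma)\le1+x$, we obtain
$$\frac{\varphi_\theta(y)}{\omega(\theta)}\le\Big[(r+\sigma)^{-(1-\kappa)}(1+x)^2e^{-c_yx^2}\Big]^n\le c_y^{-n}.$$
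On $\mathcal Y_R$, $c_y$ is bounded below. If $\theta\notin\Theta_{R'}$, then $r+\sigma>R'$ or $x>R'$, so the bracket tends to zero uniformly as $R'\to\infty$. This proves both bounds on $\varphi_\theta$. Integrating the last display, and restricting to $\Theta_{R_0}$ for the lower bound, gives
$$e^{-C(n+\|y\|^2)}\le m(y)\le c_y^{-n}.\tag{4}$$
The remaining assertions follow. ∎

**Proof of Lemma 2.** Take $R'\ge R_0$ from Lemma 1 for $\mathcal Y_{R^*}$. On the ball $\|y\|^2\le R^*n$, let $F(y)=\log\int_{\Theta_{R'}}\varphi_\theta(y)\,d\Pi$. Extend $F$ to $\mathbb R^n$ by projecting onto this ball. Then $|F|\le Cn$, and $F$ is $C\sqrt n$-Lipschitz by (2). Gaussian concentration (Boucheron et al., 2013, Theorem 5.6) gives $P_\theta(|F-E_\theta F|>\epsilon n/2)\le2e^{-c\epsilon^2n}$.

On $\mathcal Y_{R^*}$ we have $|F-\log m|\le1$. By (4) and the chi-square law of $S/\sigma^2$, $E_\theta(\log m(Y))^2\le Cn^2$ for large $n$. Since $P_\theta(Y\notin\mathcal Y_{R^*})\le e^{-cn}$, the Cauchy–Schwarz inequality gives $|E_\theta F-\ell(\theta)|\le1+o(1)$. ∎

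Lemma 2 has a consequence that we use repeatedly. If a one-sided deterministic bound on $\log m(Y+tu_j)-\log m(Y)$ holds with probability bounded away from zero, then $\ell(\beta_0+tv_j,\sigma_0)-\ell(\theta_0)$ obeys the same bound up to $o(n)$. The error is uniform over $\theta_0\in\Theta_R$, $j$ and $|t|\le1$.

**Proof of Theorem 1.** (a) Choose $R'$ so that the last assertion of Lemma 1 applies to $Y+tu_j$, for all $j$ and $|t|\le1$, whenever $Y\in\mathcal Y_{R^*}$.

Suppose that the limit is zero. Fix $\epsilon>0$ and put $\delta=\epsilon/(8R'^2)$. Choose $0<t\le\min(1,\epsilon/\Lambda)$ with $\Delta_n(t)\le\delta tn$ for large $n$. By Lemma 2 and a union bound, outside an exponentially small event,
$$m(Y\pm tu_j)\le e^{2\delta tn}m(Y)\qquad\text{for all } j.$$
On the set $\{\theta\in\Theta_{R'}:\pm(\beta_j-\hat\beta_j)>\epsilon\}$, the integrand of (3), taken at $\pm t$, is at least $e^{4\delta tn}$. Each of these $2p$ sets therefore has posterior probability at most $e^{-2\delta tn}$. Together with Lemma 1 and the bound on $\hat\beta-\beta_0$, this gives exponential consistency.

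Conversely, assume exponential consistency and fix $\epsilon>0$. There is $c>0$ such that $\Pi(\|\beta-\hat\beta\|_\infty>\epsilon\mid Y)\le e^{-cn}$ with probability tending to one. At least half of $m(Y\pm tu_j)$ comes from $\Theta_{R'}$, where $|\beta_j-\hat\beta_j|/\sigma^2\le C$. So (3) gives
$$m(Y\pm tu_j)/m(Y)\le2\big(e^{nt\epsilon R'^2}+e^{Ctn-cn}\big).$$
For $t\le\min(1,c/C)$ it follows that $\Delta_n(t)\le nt\epsilon R'^2+o(n)$. Since $R'$ does not depend on $\epsilon$, the limit is zero.

(b) Condition 4 implies 3 by part (a), and 3 implies 2 by Markov's inequality and the Borel–Cantelli lemma. If 1 fails, the parameters along the offending subsequence contradict 2. It remains to show that 1 implies 4.

Fix $R$ and an integer $N$. Apply condition 1 with radius $R+\Lambda$ and $\epsilon=1/(2N)$. There are $c_0>0$ and $R'$, with $R'$ not depending on $N$, such that for large $n$, all $\theta_0\in\Theta_{R+\Lambda}$ and all $j$,
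$$P_{\theta_0}\Big(\Pi\big(\theta\in\Theta_{R'},\ |\beta_j-\hat\beta_j|\le1/N\mid Y\big)\ge c_0\Big)\ge c_0 .$$
On this event, (3) gives $m(Y+hu_j)\ge c_0e^{-Cn/N^2}m(Y)$ for $|h|\le1/N$, where $C=R'^2(1+\Lambda/2)$. Hence
$$\ell(\beta_0+hv_j,\sigma_0)\ge\ell(\theta_0)-Cn/N^2-o(n)$$
uniformly. Now travel from $\beta$ to $\beta+tv_j$ in $N$ equal steps, and also in the reverse direction. This bounds the left side of (1) by $Cn/N+o(n)$. As $N$ is arbitrary, (1) follows. ∎

**Proof of Lemma 3.** By (4), $\ell(0,1)\ge-Cn$. Iterating (1) gives $\ell(tv_j,1)\ge-(C+1)n$ for $|t|\le T$ and large $n$. By Lemma 2 there is then a point $y=tu_j+e$ with $m(y)\ge e^{-(C+2)n}$ and $e\in\mathcal Y_R$, where $R$ depends only on $\alpha$.

Now $\varphi_{\beta,\sigma}(y)=\varphi_{\beta-tv_j,\sigma}(e)$. By Lemma 1 and $\omega\le1$, this is at most $e^{C'n}$ everywhere, and at most $e^{-(C+3)n}$ unless $(\beta-tv_j,\sigma)\in\Theta_{R_1}$. Neither $C'$ nor $R_1$ depends on $T$. Since $\Pi$ is a probability measure,
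$$e^{-(C+2)n}\le e^{-(C+3)n}+e^{C'n}\,\Pi(\|\beta-tv_j\|\le R_1).\qquad∎$$

**Proof of Theorem 2.** *Necessity of (D).* We treat the larger class of priors in the last assertion. Suppose that (1) holds and that, along a subsequence, some column $v$ of $V$ has $\|v\|_1\ge2a\sqrt n$ for a constant $a>0$.

The entries with $|v_i|<a/\sqrt n$ contribute at most $a\sqrt n$ to $\|v\|_1$. Since $\|v\|\le\Lambda$, the set $J$ of remaining entries satisfies $|J|\ge a^2n/\Lambda^2$. If $\|\beta-tv\|\le R_1$, then at least half of the indices $i\in J$ satisfy $|\beta_i-tv_i|\le r/\sqrt n$, where $r=\sqrt2R_1\Lambda/a$.

At distance $d>0$ from zero, a symmetric unimodal law has density at most $1/(2d)$. So for $ta>2r$, each of these events has conditional probability at most $r/(ta-r)$. Thus
$$\Pi(\|\beta-tv\|\le R_1)\le2^{|J|}\Big(\frac r{ta-r}\Big)^{|J|/2}.$$
For a large fixed $t$, this contradicts Lemma 3.

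*Two bounds.* For a global–local prior, put $z=\sqrt n\beta$ and $w=\sigma^kU$. Given $(\sigma,\tau)$, the $z_i$ are independent with density $f_w(x)=f(x/w)/w$. By (G1),
$$f_w(x)\le f_{w'}(x)\qquad\text{if } w\le w'\text{ and }|x|\ge x_*w'.\tag{5}$$
Also, for all $A$ and $B$ there is $w_0$ such that, for large $n$,
$$\Pi(\|z\|_1\le An\mid\sigma,\tau)\le e^{-Bn}\qquad\text{whenever } w\ge w_0.\tag{6}$$
Indeed, the event forces at least $p/2$ coordinates to satisfy $|z_i|\le4A/\alpha$. This has probability at most $2^pP(|\xi_1|\le4A/(\alpha w_0))^{p/2}$.

*Necessity of (T).* Suppose that (1), and hence (D), holds. Suppose also that $f(x_i)\le e^{-ax_i^2}$ for some $a>0$ and some sequence $x_i\to\infty$. Fix $t$. By (D), the event $\|\beta-tv_1\|\le R_1$ implies $\|z\|_1\le2R_1n$ for large $n$. Choose $w_0$ from (6) with $A=2R_1$ and $B=2C_1$. It does not depend on $t$.

Take $t$ so large that $b=(t/\Lambda-R_1)/w_0$ is positive and $ab^2\ge2C_1$. The event confines $z_1$ to an interval of length $2R_1\sqrt n$ lying to the right of $bw_0\sqrt n$. Using (6) for $w\ge w_0$ and (5) for $w<w_0$,
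$$\Pi(\|\beta-tv_1\|\le R_1)\le e^{-2C_1n}+2R_1\sqrt n\,f(b\sqrt n)/w_0 .$$
For $n=\lceil x_i^2/b^2\rceil$ we have $f(b\sqrt n)\le e^{-2C_1(n-1)}$. This contradicts Lemma 3.

*Sufficiency.* Assume (D) and (T), and fix $R$. We show that there is $C$ such that, for every $\delta\in(0,1)$ and all large $n$,
$$m(y+tu_j)\ge e^{-C\delta n}m(y)\qquad\text{for all } y\in\mathcal Y_R,\ j,\ |t|\le1.\tag{7}$$
By Lemma 2 this gives one side of (1). The other side follows by starting from $\beta+tv_j$ and using $-t$.

By Lemma 1 and (6), there are $R'$ and $w_0$ such that at least half of $m(y)$ comes from $\Omega=\{\theta\in\Theta_{R'},\ w\le w_0\}$. Let $J=\{i:|V_{ij}|>\delta/\sqrt n\}$. By (D), $|J|=o(n)$ uniformly in $j$. Choose $c>0$ so small that (G2) applies, $2cR'x_*\le\delta$, and $P(|\xi_1|\le\delta/(2cR'))\ge e^{-\delta}$. Transform $(z,\sigma,U)$ at random into $(z',\sigma,U')$ as follows, and put $w'=\sigma^kU'$.

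- If $U>c$, let $U'=U$. Otherwise draw $U'$ from the law of $U$ conditioned on $[c,2c]$.
- For $i\notin J$, let $z_i'=z_i$, unless $U\le c$ and $|z_i|\le\delta$. In that case draw $z_i'$ from $f_{w'}$ conditioned on $[-\delta,\delta]$.
- For $i\in J$, let $z_i'$ be $z_i+t\sqrt n\,V_{ij}$ plus an independent uniform variable on $[-1,1]$.

Then $\beta'=z'/\sqrt n$ satisfies $\|\beta'-\beta-tv_j\|\le4\delta$ for large $n$.

We next bound the law of the transformed point. By (G2), the law of $(\sigma,U')$ is at most $e^{o(n)}$ times that of $(\sigma,U)$. Condition on $(\sigma,U,U')$ with $1/R'\le\sigma\le R'$ and $w\le w_0$. Then $w'$ lies in a fixed compact subset of $(0,\infty)$, and the $z_i'$ are independent.

For $i\notin J$, the density of $z_i'$ is at most $e^\delta f_{w'}$, by (5) and the choice of $c$. For $i\in J$, it is at most $1$. Points coming from $\Omega$ satisfy $\sum_{i\in J}z_i'^2\le Cn$. By (T) and (G1), for every $\epsilon>0$ there is $C_\epsilon$ with $f(x)\ge\exp(-\epsilon x^2-C_\epsilon)$ for all $x$. Since $|J|=o(n)$, such points satisfy $\prod_{i\in J}f_{w'}(z_i')\ge e^{-o(n)}$.

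Consequently, the image of the prior restricted to $\Omega$ is at most $e^{\delta n+o(n)}\Pi$. By (2), $\varphi_{\beta',\sigma}(y+tu_j)\ge e^{-C\delta n}\varphi_{\beta,\sigma}(y)$ on $\Omega$, with $C$ not depending on $\delta$. Integrating proves (7). ∎

**Proof of Theorem 3.** The singular values of a standard Gaussian $n\times p$ matrix lie within $\sqrt p+t$ of $\sqrt n$ with probability at least $1-2e^{-t^2/2}$ (Davidson and Szarek, 2001). So almost surely (A2) holds for large $n$, with a nonrandom $\Lambda$. The constants $R_1$ and $C_1$ of Lemma 3 are then nonrandom.

Let $\hat w=(W^TW)^{-1}W^Tx$. Block inversion gives $v_1=V_{11}(1,-\hat w)$, and $1/V_{11}\le\Lambda$. If the design sequence satisfies (1), Lemma 3 shows that for every $t$,
$$Q_n(t):=\Pi\big(\|\beta-t(1,-\hat w)\|\le R_1\big)\ge e^{-C_1n}\qquad\text{for all large } n.$$

Condition on a value of $W$ with $W^TW\le\Lambda nI$. Then $\Pi$ is fixed, and $\hat w$ is Gaussian with covariance at least $(c/n)I_q$. Its density is at most $(n/2\pi c)^{q/2}$. A ball of radius $R_1/t$ in $\mathbb R^q$ has volume at most $(2\pi eR_1^2/qt^2)^{q/2}$. By Fubini's theorem and $\alpha>0$,
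$$E[Q_n(t)\mid W]\le\sup_\gamma P(\|\gamma+t\hat w\|\le R_1\mid W)\le(C/t)^q .$$
For a large fixed $t$, this is at most $e^{-(C_1+1)n}$. By Markov's inequality and the Borel–Cantelli lemma, almost surely $Q_n(t)<e^{-C_1n}$ for all large $n$. Thus (1) fails almost surely, and Theorem 1 applies. ∎

**Proof of Theorem 4.** We couple five data sets and compare their marginal likelihoods. Let $D=P(x-x')$ and $d=2000\eta^2n/(n-q)$, so that $\|D\|^2\le8n$ and $4d\le g$. The five experiments are:

| $i$ | column $x_i$ | $t_i$ | $c_i$ | $\sigma_i^2$ | $w_i(s)$ |
|---|---|---|---|---|---|
| $0$ | $x$ | $0$ | $0$ | $1$ | $0$ |
| $M_\pm$ | $x'$ | $\pm4\eta$ | $\mp4\eta D$ | $1+3d$ | $s\mp4\eta$ |
| $N_\pm$ | $x$ | $0$ | $\pm2\eta D$ | $1+4d$ | $\pm2\eta$ |

Let $Z\sim N(\mu,(1+g)P)$ and $e^\perp\sim N(0,I-P)$ be independent. With $b_i=(I-P)x_i$, put
$$Y_i=Z+c_i+t_ib_i+\sigma_ie^\perp .$$
Then $Y_0$ has the law of $Y$ in the statement. Each $Y_i$ follows the model with design $(x_i,W)$, $s_0=t_i$, $\sigma_0=\sigma_i$, and a random mean
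$$W\gamma_0\sim N\big(\mu+c_i-t_iPx_i,\ (1+g-\sigma_i^2)P\big).$$
Since $\|c_i-t_iPx_i\|\le6\eta\sqrt n$, this parameter lies in $\mathcal N$ with probability at least $1-e^{-q/2}$.

Let $m_i$ and $\Pi_i$ be the marginal likelihood and the posterior in experiment $i$, and put
$$\varepsilon=\sum_i\Pi_i(|s-t_i|>\eta).$$
Then $E\varepsilon\le3\delta(x)+2\delta(x')+5e^{-q/2}$.

Outside an event of probability $4e^{-\eta^2n/4}+2e^{-(n-q)/16}$, we have $|\langle b_i,e^\perp\rangle|\le\eta n$ for all $i$, and $(n-q)/2\le\|e^\perp\|^2\le2(n-q)$. We work on this good event. There the quantity $u=d\|e^\perp\|^2$ lies between $1000\eta^2n$ and $4000\eta^2n$.

Put $\mathbf r=Z-sPx-W\gamma$ and $\lambda=\langle D,\mathbf r\rangle$. Note that $\lambda$ is the inner product in the statement, evaluated at $Y_0$. The residual $Y_i-sx_i-W\gamma$ has orthogonal components $\mathbf r+w_i(s)D$ and $(t_i-s)b_i+\sigma_ie^\perp$. Its squared norm is therefore
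$$\mathrm{RSS}_i=\|\mathbf r\|^2+\|e^\perp\|^2+2w_i(s)\lambda+l_iu+Q_i,$$
where $l_0=0$, $l_{M_\pm}=3$, $l_{N_\pm}=4$, and
$$Q_i=w_i(s)^2\|D\|^2+(t_i-s)^2\|b_i\|^2+2\sigma_i(t_i-s)\langle b_i,e^\perp\rangle.$$
For $|s|\le5\eta$, every $Q_i$ lies in $[-26\eta^2n,\,836\eta^2n]$. Any two of them thus differ by at most $1000\eta^2n\le u$. We make three comparisons.

1. If $|s|\le\eta$, then $w_{N_\pm}$ is a convex combination of $w_{M_+}(s)$ and $w_{M_-}(s)$. Averaging with the same weights, and using $3+1\le4$, shows that $\min(\mathrm{RSS}_{M_+},\mathrm{RSS}_{M_-})\le\mathrm{RSS}_{N_\pm}$.
2. If $|s-t_{M_\pm}|\le\eta$, then $w_{M_\pm}(s)$ is a convex combination of $w_0,w_{N_+},w_{N_-}$ with weight $1/2$ on $w_0$. The corresponding average of the $l_i$ is $2$, and $2+1\le3$. So $\min(\mathrm{RSS}_0,\mathrm{RSS}_{N_+},\mathrm{RSS}_{N_-})\le\mathrm{RSS}_{M_\pm}$.
3. Let $\mathcal B=\{|s|\le\eta,\ |\lambda|>3000\eta n\}$. On $\mathcal B$, one of $w_{M_\pm}(s)$ has sign opposite to $\lambda$ and modulus at least $3\eta$. For that sign, $\mathrm{RSS}_{M_\pm}-\mathrm{RSS}_0\le-18000\eta^2n+3u+1000\eta^2n<0$.

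For each $\sigma$, the likelihood is the same decreasing function of RSS in all five experiments. Each comparison therefore bounds one likelihood by a sum of others, on a set where those other experiments have $|s-t_i|>\eta$. Integrate against $\Pi$, and write $m_M=\max m_{M_\pm}$ and $m_N=\max m_{N_\pm}$. The three comparisons become
$$(1-\varepsilon)m_N\le\varepsilon m_M,\qquad(1-\varepsilon)m_M\le\varepsilon\max(m_0,m_N),\qquad m_0\Pi_0(\mathcal B)\le\varepsilon m_M .$$

If $\varepsilon<1/2$, the first two inequalities give $m_N<m_M<m_0$. The third then gives $\Pi_0(\mathcal B)\le\varepsilon$, so $\Pi_0(|\lambda|>3000\eta n)\le2\varepsilon$. The last bound is trivial if $\varepsilon\ge1/2$. Taking expectations completes the proof. ∎

**Proof of Corollary 1.** The hypotheses force $q\to\infty$. The variable $\|\mu\|^2$ has mean $2q$ and variance $O(q)$. So with probability tending to one, $1.5q\le\|\mu\|^2\le4q$, and $x,x',x''$ have squared norms at most $2n$. On this event, the set $\mathcal N$ of Theorem 4 with $g=1$ is contained in that of the corollary for large $n$.

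Condition on the three vectors, and apply Theorem 4 to the pairs $(x,x')$ and $(x,x'')$. Since $\mu=P(x-x'')-P(x-x')$, we obtain $|\langle\mu,Y-X\beta\rangle|\le6000\eta_nn$ with posterior probability tending to one. Now divide by $\|\mu\|^2$. ∎

**Proof of Theorem 5.** Write $h=V\xi/\sqrt n$, and let $m^*$ be the marginal likelihood of $\Pi^*$.

(a) With probability at least $1/2$ we have $\|\xi\|^2\le4p/L^2$, and hence $\|h\|\le2\Lambda/L$. So $\Pi^*$ satisfies (M). Lemma 1 and (2) give $m^*(y)\ge e^{-Cn/L}m(y)/4$ on $\mathcal Y_{R^*}$. Now apply Lemma 2 to both priors.

(b) Shifting $\beta$ by $tv_j$ amounts to shifting $\xi_j$ by $t\sqrt n$. Therefore $m^*(y+tu_j)\le e^{L\sqrt n|t|}m^*(y)$. Taking $t=\pm r/\Lambda$ in (3) gives
$$\Pi^*\big(\theta\in\Theta_{R'},\ \pm(\beta_j-\hat\beta_j)>r\mid Y\big)\le\exp\Big\{\frac{L\sqrt n\,r}\Lambda-\frac{nr^2}{2\Lambda R'^2}\Big\}.$$
For $r=C\sqrt{\log p/n}$ with $C$ large, this is at most $p^{-2}$. A union bound, Lemma 1 and the normal tail bound for $\hat\beta-\beta_0$ finish the proof.

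(c) Put $w=\sigma^2(1+g)$, $G(h)=\|X(\hat\beta-h)\|^2$ and $d(h)=\|X(\beta_0-h)\|^2$. The likelihood of $(h,g,\sigma)$ is
$$\mathcal L=(2\pi)^{-n/2}\sigma^{-(n-p)}w^{-p/2}\exp\Big\{-\frac S{2\sigma^2}-\frac{G(h)}{2w}\Big\}.$$
On $\mathcal Y_{R^*}$ we have $m^*\ge e^{-Cn}$ and $\mathcal L\le e^{Cn}\min\{1,(G(h)/p)^{-p/2}\}$. Under the prior, $P(L\|\xi\|_1>Bn)\le2^pe^{-Bn/2}$. Hence, for a large constant $B\ge2$, we have $\mathcal L/m^*\le e^{-n}$ on $\{\|h\|>B\}$, and the set
$$\mathcal H=\{\|h\|\le B,\ \|\xi\|_1\le Bn/L\}$$
has posterior probability at least $1-2e^{-n}$.

Next, $\langle Xh,e\rangle=\langle\xi,\nu\rangle$, where $\nu=VX^Te/\sqrt n\sim N(0,\sigma_0^2V)$. On $\mathcal H$ we have $\|\xi\|\le\Lambda B\sqrt n$. Splitting the coordinates according to whether $|\nu_j|\le\sqrt L$ gives
$$\sup_{\mathcal H}|\langle Xh,e\rangle|\le\frac{Bn}{\sqrt L}+\Lambda B\sqrt n\Big(\sum_j\nu_j^2\,1\{|\nu_j|>\sqrt L\}\Big)^{1/2}=o_P(n).$$
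Thus $G(h)=p\sigma_0^2+d(h)+o_P(n)$ uniformly on $\mathcal H$. Also, $S=(n-p)\sigma_0^2+o_P(n)$.

For fixed $h\in\mathcal H$, the function $n^{-1}\log\mathcal L$ of $(\sigma^2,w)\in(0,\infty)^2$ has a uniformly well separated maximum at $(S/(n-p),G(h)/p)$. This point is within $o_P(1)$ of $(\sigma_0^2,\ \sigma_0^2+d(h)/p)$. The latter ranges over a compact subset of the support of the prior on $(\sigma^2,w)$, which is fixed and independent of $h$. So balls of any fixed radius about these points have prior mass bounded below. Uniformly on $\mathcal H$, we draw two conclusions:

- The conditional posterior of $\sigma^2/w$ given $h$ concentrates at $p\sigma_0^2/(p\sigma_0^2+d(h))$.
- The likelihood integrated over $(g,\sigma)$ equals $(\sigma_0^2+d(h)/p)^{-p/2}e^{o_P(n)}$ times a factor free of $h$.

The event $\|\xi\|^2\le4p/L^2$ lies in $\mathcal H$ for large $n$ and has prior probability at least $1/2$. On it, $d(h)=d(0)+o(n)$. The second conclusion therefore shows that, for each $\epsilon>0$, the posterior concentrates on $\{d(h)\le d(0)+\epsilon n\}$.

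Given $(h,g,\sigma)$, the posterior mean of $\beta$ is $\tilde\beta=\hat\beta-(\sigma^2/w)(\hat\beta-h)$. Uniformly on $\mathcal H$,
$$\|X(\tilde\beta-\beta_0)\|^2=(1-\sigma^2/w)^2p\sigma_0^2+(\sigma^2/w)^2d(h)+o_P(n).$$
At the value of $\sigma^2/w$ in the first conclusion, the main term equals $p\sigma_0^2d(h)/(p\sigma_0^2+d(h))$, which is increasing in $d(h)$.

Finally, on $\mathcal Y_{R^*}$ the loss of $\tilde\beta$ is always at most $Cn(1+\|h\|^2)$. The region $\|h\|>B$ contributes $o(n)$ to its posterior expectation, because $\mathcal L/m^*\le e^{-n}$ there and the prior mean of $\|h\|^2$ is bounded. Since $\bar\beta$ is the posterior mean of $\tilde\beta$, Jensen's inequality proves (c). ∎
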